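\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\begin{center}
{\bf\Large Sharp law for the physical limit of prediction\\ of the three-body problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
{\em A micro-level uncertainty $\delta$ of the initial state restricts the prediction of three gravitating bodies to a time $T_p^{max}$. This time has been measured numerically for special orbits and for random samples. In this article its worst-case value is determined analytically, for arbitrary positive masses moving in space. At fixed negative energy and angular momentum of magnitude $J>0$, every motion obeys $T_p^{max}\ge \ln(1/\delta)/(\Lambda L+C)-C'$, where $L=\max\{0,\ln(1/J)\}$. Binary collisions, close triple encounters and disruption are all allowed. The number $\Lambda$ is an explicit function of the masses, and equals $\sqrt{237/10}/(5\pi)\approx0.31$ for unit masses and energy $-1/2$. It cannot be decreased: for small $J$, a collinear motion of Euler satisfies the opposite inequality with the same $\Lambda$, uniformly in $\delta$. Besides, the largest Lyapunov exponent on a level of energy and nonzero angular momentum is proved to be finite, and to equal $\Lambda\ln(1/J)+O(1)$ as $J\to0$.}

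\medskip
\noindent{\bf Key Words} Three-body problem, limit of prediction, Lyapunov exponent, triple collision

\section{Introduction}

How fast can three gravitating bodies forget where they started? For how long is {\em every} one of their motions predictable? Which motion is the least predictable? In this paper we answer these questions in terms of the masses, the energy and the angular momentum.

Since Poincar\'e \cite{Poincare} and Lorenz \cite{Lorenz} it has been known that a deterministic system may magnify tiny changes of its initial state. Liao \cite{Liao} observed that, if positions have no meaning below the Planck length, this magnification imposes a physical limit of prediction time $T_p^{max}$. For one initial state of three equal masses and the dimensionless uncertainty $\delta=10^{-60}$, his high-precision simulations gave $T_p^{max}\approx810$. He left open how this time depends on the initial state and the parameters, and how it is related to the Lyapunov exponent.

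Later work has mostly been numerical \cite{LiaoLi,BPV,BP,Trani,Givental}. Boekholt, Portegies Zwart and Valtonen \cite{BPV} estimated that up to five percent of massive black hole triples with zero angular momentum magnify a Planck length to a macroscopic size. Boekholt and Portegies Zwart \cite{BP} extended this study to nonzero angular momentum. Their plots of magnification against lifetime show a sharp upper edge, which they read as a sign of a maximum rate of divergence. On the rigorous side, Doron-Arad and Mossel \cite{DM} proved that three-body prediction is PSPACE-hard. That result concerns the cost of computing from exact data, with mass ratios that depend on the input.

Does a maximum rate of divergence really exist?

The elementary argument for such a rate needs a smooth flow on a compact set. Here the forces are singular, one body can go arbitrarily far away, and the remaining pair can become very tight and fast. The local pictures are classical. Binary collisions can be regularized \cite{Sundman,LC,SM}, the exponents at triple collision are due to Siegel \cite{Siegel}, and the flow near triple collision was described by McGehee \cite{McGehee} and Moeckel \cite{Moeckel}. For the homographic periodic orbits, Mart\'inez, Sam\`a and Sim\'o \cite{MSS} found the asymptotic behaviour of the Floquet multipliers as the eccentricity tends to one, under nondegeneracy conditions (see also Hu and Ou \cite{HO}). We know of no earlier bound on the rate of divergence that covers all orbits of given energy and angular momentum.

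We prove such a bound and find its exact leading constant. The main idea is that Sundman's inequality makes the system pay in time for each close triple encounter: a strongly magnifying encounter must be preceded and followed by a correspondingly long motion. In Section 2 we describe the regularized equations. In Section 3 we define $T_p^{max}$ and state the results. The bound for all motions is proved in Section 4. In Section 5 we show that it is attained, and for this purpose we prove, for all masses, the nondegeneracy needed for the largest multiplier of Euler's orbits. Concluding remarks are given in Section 6. No simulation is used.

\section{Regularized equations of motion}

Fix masses $m_1,m_2,m_3>0$ and set the gravitational constant to $1$. Let $q=(q_1,q_2,q_3)$ be the positions in $\mathbb R^3$, with $\sum m_iq_i=0$. Norms and gradients of configurations refer to the inner product $\langle q,\tilde q\rangle=\sum m_i\,q_i\cdot\tilde q_i$. The motion is governed by
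\begin{equation}
\ddot q=\nabla U(q),\qquad U=\sum_{i<l}\frac{m_im_l}{|q_i-q_l|}. \label{newton}
\end{equation}
The energy $E=|\dot q|^2/2-U$ and $J=|\sum m_i\,q_i\times\dot q_i|$ are conserved. The letters $C,c$ denote positive constants that depend only on the masses and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Write
\[
r=|q|,\qquad D=r\dot r,\qquad v=\frac{D}{\sqrt r},\qquad S=\frac{D^2+J^2}{r}-2Er .
\]
The Lagrange--Jacobi identity and Sundman's inequality $r^2|\dot q|^2\ge D^2+J^2$ give
\begin{equation}
\dot D=U+2E,\qquad S\le 2rU,\qquad \dot S=\frac{\dot r}{r}\,(2rU-S). \label{sundman}
\end{equation}
Thus $S$ and $r$ always vary in the same direction \cite{Sundman,Birkhoff}. The scaling $(q,\dot q,t)\mapsto(\ell q,\ell^{-1/2}\dot q,\ell^{3/2}t)$ maps solutions to solutions, divides $E$ by $\ell$, and preserves $v$ and $S$.

Choose a pair of bodies, of total mass $m$. Let $\bx$ be their relative position, let $\by$ join their centre of mass to the third body, and put $\bp=\dot\bx$, $\bu=\dot\by$, $k=|\bp|^2/2-m/|\bx|$. With the reduced masses $m_x,m_y$ we have
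\begin{equation}
r^2=m_x|\bx|^2+m_y|\by|^2,\qquad E=m_xk+\tfrac12m_y|\bu|^2-U_1, \label{jacobi}
\end{equation}
where $U_1$ consists of the two terms of $U$ that involve the third body. Moreover
\[
\dot\bp=-m\bx/|\bx|^3+\mathbf F(\bx,\by),\qquad \dot\bu=\mathbf G(\bx,\by).
\]
The functions $\mathbf F,\mathbf G$ are homogeneous of degree $-2$ and smooth for small $|\bx|/|\by|$, and $\mathbf F(0,\by)=0$.

Following Levi-Civita \cite{LC,SM}, put $\eta=\bp/|\bp|^2$ and $\xi=|\bp|^2\bx-2(\bx\cdot\bp)\bp$. Then
\[
\bx=|\eta|^2\xi-2(\xi\cdot\eta)\eta,\qquad |\bx|=|\xi||\eta|^2,\qquad |\xi|=\frac{2m}{1-2k|\eta|^2}.
\]
The coordinates $(\xi/|\xi|,\eta,k)$ extend the states of the pair to the collisions $\eta=0$. Doing so for each pair gives a manifold $\mathcal M$ on which $q$, $E$, $D$, $S$ and $1/U$ are smooth. In the time $\tau$ defined by
\[
d\tau=U\,r^{-1/2}\,dt ,
\]
Eq.~(\ref{newton}) becomes a smooth scale-invariant vector field on $\mathcal M$. Solutions are always continued through binary collisions in this way. By Sundman's theorem, those with $J>0$ then exist for all $t$, and their binary collisions are isolated.

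The next lemma shows that $S$ measures how hierarchical the system is.

\begin{lemma}\label{hier}
For each $B$, the set $\{E\le0,\ S\le B,\ r=1\}\subset\mathcal M$ is compact. There is $B_1$ such that, if $E\le0$ and $S\ge B_1$, the closest pair has $k<0$ and its semi-major axis $a=-m/(2k)$ satisfies
\[
r/a\asymp S,\qquad |\bx|\le2a,\qquad a|\bu|^2\le C .
\]
\end{lemma}

\begin{proof}
Scale to $r=1$ and take the closest pair. Then $|\by|\asymp1$ and $U_1\le C$. By (\ref{jacobi}), $k\le C$, so $|\bx|^2|\bp|^2=2k|\bx|^2+2m|\bx|\le C$. Hence the pair contributes $O(1)$ to $D$ and to the angular momentum. Since $(\by\cdot\bu)^2+|\by\times\bu|^2=|\by|^2|\bu|^2$, another use of (\ref{jacobi}) gives
\[
1+S\asymp1+|\bu|^2+|E|\asymp1+|k| .
\]
The regularized states of the pair with bounded $|\bx|$ and $|k|$ form a compact set, which proves the first claim. If $S$ is large then so is $|k|$, and $k\le C$ forces $k<0$. The rest follows.
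\end{proof}

We also need the central configurations, i.e.\ the critical points of $rU$. Let $\mu_0$ be the value of $rU$ at Lagrange's equilateral triangle, which is its minimum. For $j=1,2,3$, let $\mu_j$ be its value at Euler's configuration with Body $j$ in the middle. This is the minimum over the collinear configurations with that order \cite{Moulton}. At $r=1$ the six eigenvalues of the Hessian $\nabla^2U$ are $\alpha\mu_j$, where (cf.\ \cite{SM,MS})
\begin{equation}
\alpha=\begin{cases}2,\,-1,\,-1,\,-1,\,\alpha_+,\,\alpha_- & (j=0),\\
2,\,-1,\,-1,\,2\gamma_j,\,-\gamma_j,\,-\gamma_j & (j=1,2,3).\end{cases} \label{spec}
\end{equation}
Here $\alpha_\pm=\frac12\pm\frac32[1-3\sum_{i<l}m_im_l/(\sum m_i)^2]^{1/2}$ lie in $(-1,2)$. To give $\gamma_2$, let $d_1,d_3$ be the distances from Body 2 to Bodies 1 and 3, normalized by $d_1+d_3=1$. Then
\begin{equation}
\gamma_2=1+\frac{m_1(1+d_1^{-1}+d_1^{-2})+m_3(1+d_3^{-1}+d_3^{-2})}{m_1+m_3+m_2(d_1^{-2}+d_3^{-2})}>1, \label{gamma}
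\end{equation}
and $\gamma_1,\gamma_3$ follow by relabelling.

Indeed, on a line of direction $\mathbf n$ the Hessian is $\mathsf A\otimes(3\mathbf n\mathbf n^T-I)$, where $\mathsf A$ is a $2\times2$ matrix of trace $\sum_{i<l}(m_i+m_l)/|q_i-q_l|^3$. The configuration itself is an eigenvector of $\mathsf A$, whose eigenvalue $A_1$ is the denominator in (\ref{gamma}). The equations of a central configuration give $(m_1+m_2)/d_1^3=A_1+m_3(d_3^{-1}+d_3^{-2})$, and the same with $1$ and $3$ exchanged. Equating the trace to $(1+\gamma_2)A_1$ yields (\ref{gamma}).

Define
\begin{equation}
\nu_0=\frac54,\qquad \nu_j=\frac{\sqrt{9+16\gamma_j}}{4},\qquad
\Lambda=\max_{j=1,2,3}\frac{\sqrt{9+16\gamma_j}}{2\pi\mu_j}. \label{Lambda}
\end{equation}

\begin{lemma}\label{compare}
$\nu_j\le\pi\Lambda\mu_j/2$ for $j=0,1,2,3$.
\end{lemma}

\begin{proof}
Only $j=0$ needs a proof. Let Body 2 be the lightest. Then (\ref{gamma}) gives $\gamma_2>2$, so $\nu_2>3/2$. Put $n=m_1m_3/\sum_{i<l}m_im_l$ and recall that $r^2=\sum_{i<l}m_im_l|q_i-q_l|^2/\sum m_i$. Comparison with the equally spaced collinear configuration gives
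\[
\mu_2/\mu_0\le(1-n/2)\sqrt{1+3n}\le\sqrt{343/243}<6/5,
\]
the maximum being at $n=4/9$. Hence $\nu_0/\mu_0<\nu_2/\mu_2\le\pi\Lambda/2$.
\end{proof}

\section{Physical uncertainty and the limit of prediction time}

Let $z=(q,\dot q)$ be an initial state and $q(t;z)$ its trajectory. Suppose that states closer than $\delta$ cannot be distinguished, and that a difference $\varepsilon$ of positions is observable. The physical limit of prediction time is
\[
T_p^{max}(z,\delta,\varepsilon)=\inf\big\{t\ge0:\ |q(t;\tilde z)-q(t;z)|>\varepsilon\ \text{ for some }|\tilde z-z|\le\delta\big\},
\]
where $\tilde z$ ranges over the states whose solution exists up to time $t$. The physical origin of $\delta$ plays no role below.

By scaling, any negative energy can be brought to $E=-1/2$. For $b\ge1$, let $K_b$ be the compact set of states with $E=-1/2$ whose mutual distances lie in $[1/b,b]$. Every collision-free state of this energy belongs to some $K_b$. The letter $C'$ denotes constants that may depend on $b$ and $\varepsilon$ as well as on the masses. No constant depends on $J$ or $\delta$. Put
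\[
L=\max\{0,\ln(1/J)\},\qquad P=2\pi\mu_j ,
\]
where $j$ attains the maximum in (\ref{Lambda}).

\begin{theorem}\label{main}
{\rm(a)} For every $z\in K_b$ with $J>0$, every $\varepsilon>0$ and every $0<\delta<1$,
\begin{equation}
T_p^{max}\ \ge\ \frac{\ln(1/\delta)}{\Lambda L+C}-C' . \label{lower}
\end{equation}
{\rm(b)} There are $J_0,\varepsilon_0,b_0>0$, depending only on the masses, with the following property. For each $0<J\le J_0$, some $z\in K_{b_0}$ with angular momentum $J$ satisfies
\begin{equation}
T_p^{max}\ \le\ P\left\lceil\frac{\ln(1/\delta)}{P(\Lambda L-C)}\right\rceil\ \le\ \frac{\ln(1/\delta)}{\Lambda L-C}+P \label{upper}
\end{equation}
for all $0<\varepsilon\le\varepsilon_0$ and $0<\delta<1$. An uncertainty of the positions alone suffices for this.
\end{theorem}

For a solution that returns to some $K_b$ at arbitrarily large times, define the Lyapunov exponent as the upper limit of $t^{-1}\ln\|\partial z(t)/\partial z(0)\|$ over these times. Let $\lambda_{max}(J)$ be its supremum over all $b$ and all such solutions with angular momentum $J$.

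\begin{theorem}\label{lyap}
If $J>0$, $t\ge0$ and $z(0),z(t)\in K_b$, then
\[
\ln\|\partial z(t)/\partial z(0)\|\le(\Lambda L+C)\,t+CL+C' .
\]
Hence $\lambda_{max}(J)\le\Lambda L+C$ for all $J>0$. Moreover
\[
\lambda_{max}(J)=\Lambda\ln(1/J)+O(1)\qquad\text{as }J\to0 .
\]
\end{theorem}

For example, three unit masses have $d_1=d_3=1/2$, $\gamma_j=12/5$ and $\mu_j=5/\sqrt2$, so that
\[
\Lambda=\frac{\sqrt{237/10}}{5\pi}\approx0.310,\qquad P=5\sqrt2\,\pi\approx22.2 .
\]
With $\delta=10^{-60}$ and $J=10^{-n}$, the leading term $\ln(1/\delta)/(\Lambda L)$ of the worst-case prediction time is about $194/n$. By (\ref{upper}), a single period $P$ suffices to lose predictability once $CJ^{\sqrt{237/5}}\le\delta$. The state studied in \cite{Liao} has $E=-1/2$ and $J=\sqrt2$, and lies in $K_2$. So (\ref{lower}) applies to it for all $\delta$ and all directions of perturbation, whether or not the system disrupts.

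\section{Long-term propagation of micro-level uncertainty}

An infinitesimal perturbation obeys $\ddot Q=\nabla^2U(q)Q$. Its Euclidean size may blow up at a binary collision merely because the collision is shifted in time, so we measure it differently.

Adjoin $t$ to $\mathcal M$ as a coordinate. A {\em variation} $Z$ is a tangent vector of $\mathcal M\times\mathbb R$, taken modulo the direction of the flow. Its transport along an orbit does not depend on the choice of the independent variable. Away from collisions, each variation has exactly one representative with $\Delta t=0$. This is $(Q,\dot Q)$, and for any other representative $Q=\Delta q-\dot q\,\Delta t$.

\begin{lemma}\label{norm}
On $\{E\le0\}$ there is a continuous norm $\|Z\|$ of variations, with $r^{-1/4}\|Z\|$ invariant under scaling, such that
\begin{equation}
|Q|\le Cr^{3/4}\big(1+\sqrt r\,|\dot q|\big)\|Z\| \label{Qbound}
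\end{equation}
and, along every solution and for $t_1\le t_2$,
\begin{equation}
\ln\frac{\|Z(t_2)\|}{\|Z(t_1)\|}\le C\int_{t_1}^{t_2}\frac{U\,dt}{W},\qquad W=\sqrt{r(1+S)} . \label{rate}
\end{equation}
\end{lemma}

\begin{proof}
First let $S\ge B_1$, with $B_1$ so large that $|\bx|/|\by|$ is small. Describe the closest pair by $a$ and by its state $\zeta$ rescaled to $a=1$, so that $\bx=a\hat\bx(\zeta)$. The point $\zeta$ lies in the regularized Kepler level $k=-m/2$, which is a compact manifold. In the time $d\psi=dt/(\sqrt a\,|\bx|)$ the equations read
\begin{gather*}
\zeta'=V_0(\zeta)+V_1(\zeta)\,a^2\mathbf F,\qquad (\ln a)'=V_2(\zeta)\,a^2\mathbf F,\\
\by'=a^{3/2}|\hat\bx|\,\bu,\qquad \bu'=a^{3/2}|\hat\bx|\,\mathbf G,\qquad t'=a^{3/2}|\hat\bx| ,
\end{gather*}
where $V_0,V_1,V_2,\hat\bx,|\hat\bx|$ are smooth in $\zeta$. For the Kepler field $V_0$, the quantity $\sqrt m\,\psi$ is the eccentric anomaly. So all its orbits have the period $2\pi/\sqrt m$, and averaging gives a Riemannian metric $|\Delta\zeta|$ that it preserves (cf.\ Moser \cite{Moser}). Define the squared length of a tangent vector by the scale-invariant expression
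\begin{equation}
|\Delta\zeta|^2+\frac{(\Delta a)^2}{a^2}+a|\Delta\bu|^2+\frac{|\Delta\by|^2}{r^2}+\frac{(\Delta t)^2}{ar^2}. \label{metric}
\end{equation}

At a given instant, scale to $a=1$. By Lemma \ref{hier}, $r\asymp S$ and $|\bu|\le C$. Also $|\dot r|\le\sqrt{S/r}\le C$. A vector of unit length has $|\Delta\zeta|,|\Delta a|,|\Delta\bu|\le1$ and $|\Delta\by|,|\Delta t|\le r$. Hence $\mathbf F,\Delta\mathbf F=O(r^{-3})$ and $\mathbf G,\Delta\mathbf G=O(r^{-2})$. Since $V_0$ preserves $|\Delta\zeta|$, the equations and their linearization give
\[
(|\Delta\zeta|^2)',\ (\Delta a)',\ a'=O(r^{-3}),\qquad (\Delta\bu)'=O(r^{-2}),\qquad (\Delta\by)',\ (\Delta t)',\ r'=O(1).
\]
So the logarithm of the length grows by at most $C\,d\psi/S$. Because $U\asymp1/|\bx|$ and $a\asymp r/S$, we have $d\psi/S\asymp U\,dt/W$.

Now choose a smooth metric on $\mathcal M\times\mathbb R$, invariant under scaling and time translation, that agrees with (\ref{metric}) where $E\le0$ and $S\ge2B_1$. Where $S\le3B_1$, use the time $\tau$. By the compactness in Lemma \ref{hier}, the logarithm of the length grows there by at most $C\,d\tau\le CU\,dt/W$.

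Let $\|Z\|$ be $r^{1/4}$ times the least length of a representative of $Z$. Divide $[t_1,t_2]$ into finitely many intervals, each lying in one of the two regions, and on each of them transport the representative that is initially shortest. This proves (\ref{rate}). The factor $r^{1/4}$ does no harm, since $W^2\le Cr^2U$ by (\ref{sundman}) and hence $|\dot r|/r\le W/r^2\le CU/W$. Finally, at $r=1$ the length of a vector is at least $c(|\Delta q|+|\Delta t|)$, and scaling gives (\ref{Qbound}).
\end{proof}

We call the supremum over $Z$ of the left side of (\ref{rate}) the {\em gain} of the interval $[t_1,t_2]$. The gain is subadditive. Inequality (\ref{rate}) will give the right order of magnitude, but the constant $\Lambda$ requires a closer look at triple encounters.

In McGehee's variables \cite{McGehee} $s=q/r$, $w=\sqrt r\,\dot q$ and $d\sigma=r^{-3/2}dt$, we have
\begin{equation}
s'=w-vs,\qquad w'=\nabla U(s)+\tfrac12vw,\qquad (\ln r)'=v=\langle s,w\rangle . \label{mcgehee}
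\end{equation}
The rest points of the $(s,w)$ system form eight compact manifolds $\mathcal E_j^\pm$. On $\mathcal E_j^\pm$, the point $s$ is a central configuration of type $j$ and $w=\pm\sqrt{2\mu_j}\,s$.

\begin{lemma}\label{visit}
The sets $\mathcal E_j^\pm$ have disjoint open neighbourhoods $\mathcal N_j^\pm$, on which $v\ne0$, with the following property. Suppose that $E\le0$ and that $(s,w)$ stays in $\mathcal N_j^\pm$ while $\ln r$ changes by $\pm\ell$. Then the gain is at most $\nu_j\ell+C$, and at some instant $S\ge2\mu_j-Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
At a rest point, the linearized $(s,w)$ system has the eigenvalue $v$ in the radial direction. Each of the other five numbers $\alpha$ in (\ref{spec}) gives the block
$\left(\begin{smallmatrix}-v&1\\ \alpha\mu_j&v/2\end{smallmatrix}\right)$,
with eigenvalues $v(-1\pm\sqrt{9+8\alpha})/4$. An eigenvalue lies on the imaginary axis only if $\alpha=-1$, and each such $\alpha$ gives one zero. Their number equals the dimension of $\mathcal E_j^\pm$, which is $3$ for $j=0$ and $2$ otherwise. So $\mathcal E_j^\pm$ is normally hyperbolic.

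In adapted norms, the unstable and stable parts of the normal displacement $n$ satisfy $|n_u|'\ge2c|n_u|-C|n|^2$ and $|n_s|'\le-2c|n_s|+C|n|^2$. In a small neighbourhood, therefore, $|n_s|$ decays exponentially as long as it exceeds $|n_u|$, and afterwards $|n_u|$ dominates and grows exponentially. Thus, during a stay $0\le\sigma\le\Theta$,
\[
|n(\sigma)|\le C\,\epsilon(\sigma),\qquad \epsilon(\sigma)=e^{-c\sigma}+e^{-c(\Theta-\sigma)} .
\]
The speed of $(s,w)$ is $O(|n|)$. Integrating from $\sigma=\Theta/2$, we see that the orbit remains within $C\epsilon(\sigma)$ of a single rest point. In particular $\ell=\sqrt{2\mu_j}\,\Theta+O(1)$. Since $S=2\mu_j$ on $\mathcal E_j^\pm$, the claim about $S$ holds at $\sigma=\Theta/2$.

In $\mathcal N_j^\pm$ we have $\|Z\|\asymp|r^{-3/4}Q|+|r^{3/4}\dot Q|$. The vector $(r^{-3/4}Q,r^{3/4}\dot Q)$ obeys the linear system with matrix
\[
\begin{pmatrix}-\frac34v&I\\ \nabla^2U(s)&\frac34v\end{pmatrix}.
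\]
At the rest point the eigenvalues of this matrix are $\pm|v|\sqrt{9+8\alpha}/4$. The one of largest real part is $\nu_j\sqrt{2\mu_j}$, and it is simple. Along the orbit the matrix differs from this constant one by $O(\epsilon)$, and $\int\epsilon\,d\sigma\le C$. Gronwall's inequality bounds the gain by $\nu_j\sqrt{2\mu_j}\,\Theta+C$.
\end{proof}

From now on let $z(0)\in K_b$ and $J>0$. Then
\[
U=\dot D+1,\qquad W^2=D^2+J^2+r+r^2 .
\]
Put $r_0=\mu_0/4$. A maximal subinterval of $[0,T]$ on which $r<r_0$ is called an {\em encounter}. During an encounter $U\ge\mu_0/r>4$, so $\dot D\ge U/2$, and $r$ has at most one critical point, a minimum. We write $\Pi$ for any positive quantity bounded by $C'(1+T)^Ce^{CL}$. The next lemma is a quantitative form of arguments of Sundman \cite{Sundman} and Birkhoff \cite{Birkhoff}.

\begin{lemma}\label{apriori}
On every encounter other than the first and the last, $S\le C(1+J^2)$. On $[0,T]$, the quantities $r$, $1/r$, $|D|$ and $\int_0^T|\dot q|^2dt$ are bounded by $\Pi$.
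\end{lemma}

\begin{proof}
We begin with an escape criterion. Since $U\ge1/2$, the closest pair has $|\bx|\le C$. So, for a large constant $R>r_0$, this pair does not change while $r\ge R$. There $k\le C$, so $|\bx\cdot\bp|\le C$, and $y=|\by|$ satisfies $D=m_yy\dot y+O(1)$ and $\ddot y\ge-C/y^2$. Hence $\dot y^2/2-C/y$ does not decrease while $\dot y>0$. It follows that, if $r=R$ and $D\ge D_0$ with $D_0$ a large constant, then $\dot y\ge1$ and $D>0$ for ever.

Suppose that an encounter ends at $t_1$ and that $D$ vanishes later, for the first time at $t_2$. On $[t_1,t_2]$ both $r$ and $S$ are nondecreasing. If $r(t_2)\le R$, then $S(t_1)\le S(t_2)\le R+J^2/r_0$. Otherwise $r$ crosses $R$ with $D<D_0$, and $S(t_1)\le R+(D_0^2+J^2)/R$. In both cases $S(t_1)\le C(1+J^2)$. By time reversal, the same holds at the beginning of an encounter preceded by a zero of $D$. Within an encounter $S$ is largest at an end, and $D$ vanishes between any two encounters. This proves the first claim.

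If no zero of $D$ precedes an encounter, then $S\le S(0)\le C'$ at its beginning. Since $r\ge J^2/S$, and $S$ does not increase while $r$ decreases, we get $1/r\le C'e^{2L}$ throughout.

Where $S\le B_1$ we have $|\dot r|\le\sqrt{B_1/r}\le\Pi$. On a maximal interval where $S>B_1$, the closest pair is fixed and $|\dot\bu|\le C/r^2$. At the start of such an interval $|\bu|\le C'+C/\sqrt r$, by Lemma \ref{hier}. So on it $|\bu|\le\Pi$ and $|\dot r|\le C(r^{-1/2}+|\bu|)\le\Pi$. Therefore $r,|D|\le\Pi$. Finally $\int_0^T|\dot q|^2dt\le2\int_0^T(\dot D+1)\,dt\le\Pi$.
\end{proof}

We can now prove the central estimate.

\begin{lemma}\label{central}
The gain of $[0,T]$ is at most $(\Lambda L+C)T+CL+C'$.
\end{lemma}

\begin{proof}
Outside the encounters, and everywhere if $J\ge1$, we have $W\ge c\sqrt{1+D^2}$. By (\ref{rate}) and $U>0$, the total gain of these times is at most
\[
C\int_0^T\frac{\dot D+1}{\sqrt{1+D^2}}\,dt\le C\big[\operatorname{arsinh}D\big]_0^T+CT\le CT+CL+C' .
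\]
So assume $J<1$. The first and the last encounter each have gain at most
\[
C\int\frac{dD}{\sqrt{D^2+J^2}}\le C\operatorname{arsinh}(\Pi/J)\le CT+CL+C' .
\]
Consider any other encounter. By Lemma \ref{apriori}, $S\le C$ on it. Hence the state rescaled to $r=1$ stays in a fixed compact set, and the minimum $r_p$ of $r$ satisfies $r_p\ge cJ^2$.

{\em Step 1: all but a bounded $\tau$-time is spent near the rest points.} Put $N=1-\dot r^2/(2U)$, a smooth scale-invariant function on $\mathcal M$. For $E\le0$ we have $N\ge0$, with equality only if $E=0$ and $\dot q$ is parallel to $q$. From (\ref{sundman}), $dv/d\tau=N-1/U$. During the encounter $r^{-1/2}\le CU\le C\dot D$, while $v$ and $D$ are bounded. So
\begin{equation}
\int N\,d\tau=[v]+\int r^{-1/2}dt\le C . \label{gradient}
\end{equation}

Let $\mathcal N$ be the union of the $\mathcal N_j^\pm$. Choose an open neighbourhood $\mathcal N'$ of the rest points such that orbits starting in $\mathcal N'$ stay in $\mathcal N$ for one unit of $\tau$. Cut the encounter into blocks of unit $\tau$-length and a shorter remainder. If $N$ vanishes on a whole block, the motion is homothetic with zero energy, so it is a rest point. By compactness, every block starting outside $\mathcal N'$ therefore has $\int N\,d\tau\ge c$. By (\ref{gradient}) there are at most $C$ such blocks. Together with the remainder they have total gain at most $C$, because $U\,dt/W\le d\tau$. The other blocks join into at most $C$ stays of the kind treated in Lemma \ref{visit}.

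{\em Step 2: each encounter costs time.} Starting from the minimum of $r$, follow the solution forwards, and also backwards, to the nearest zero of $D$. Call the two intervals so obtained the {\em legs} of the encounter. They lie in $[0,T]$, and legs of different encounters do not overlap. Each stay lies in one leg, since $v\ne0$ on it.

Let $\mathcal T$ be the duration of a leg, and let $r_a$ and $S_a=r_a+J^2/r_a$ be the values of $r$ and $S$ at its far end. By (\ref{sundman}), $S\le S_a$ on the leg. With $r_*=J^2/r_a$ this reads
\[
D^2\le(r_a-r)(r-r_*),
\]
and in particular $r_*\le r_p$. The integrals of $1$ and of $r$ against $dr/\sqrt{(r_a-r)(r-r_*)}$ over $[r_*,r_a]$ are $\pi$ and $\pi S_a/2$. Hence
\begin{equation}
\mathcal T=\int_{r_p}^{r_a}\frac{r\,dr}{|D|}\ \ge\ \frac{\pi}{2}S_a-\pi r_p . \label{time}
\end{equation}
At the far end $dD/d\tau\le0$, so $U\le1$ and $S_a\ge r_a\ge\mu_0$. Thus $\mathcal T\ge\pi\mu_0/4$.

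{\em Step 3: comparison of gain and time.} Take a stay in $\mathcal N_j^\pm$ within this leg, on which $\ln r$ changes by $\pm\ell$. Then $r_p\le r_0e^{-\ell}$, and $S_a\ge2\mu_j-Ce^{-c\ell}$ by Lemma \ref{visit}. So (\ref{time}) gives $\pi\mu_j\le\mathcal T+Ce^{-c\ell}$. By Lemmas \ref{visit} and \ref{compare}, the gain of the stay is at most
\[
\nu_j\ell+C\le\tfrac12\Lambda\,\ell\,\big(\mathcal T+Ce^{-c\ell}\big)+C\le\tfrac12\Lambda\,\ell\,\mathcal T+C .
\]
The values of $\ell$ on one leg add up to at most $\ln(r_0/r_p)\le2L+C$. There are at most $C$ stays, and $\mathcal T\ge c$. Hence the gain of the encounter is at most $\Lambda L+C$ times the total duration of its two legs. Summing over the encounters completes the proof.
\end{proof}

On $K_b$ the norm $\|Z\|$ is equivalent to the Euclidean one. So Lemma \ref{central} proves the upper bounds in Theorem \ref{lyap}. It remains to pass from infinitesimal to finite uncertainty.

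\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume $\delta\le e^{-L}/C'$ with $C'$ large, since otherwise (\ref{lower}) is trivial. Let $|\tilde z-z|\le\delta$ and $z_\beta=z+\beta(\tilde z-z)$, $0\le\beta\le1$. A scaling by a factor within $C'\delta$ of $1$ brings $z_\beta$ into $K_{2b}$, with angular momentum at least $J/2$. This raises $L$ by at most $1$, and the change of the time unit alters the rate by at most $C'\delta(\Lambda L+C)\le1$. Hence the bounds of Lemmas \ref{apriori} and \ref{central} hold for all $z_\beta$.

Fix $T\ge0$ and $0<h\le1$. Let $0\le\phi\le2/h$ be smooth, supported in $(T,T+h)$, with integral $1$. Put $\bar q(\beta)=\int\phi(t)\,q(t;z_\beta)\,dt$. The bound on $\int|\dot q|^2dt$ gives
\[
|\bar q(\beta)-q(T;z_\beta)|\le\sqrt{h\Pi}.
\]
Written as an integral over $\tau$, the function $\bar q$ has a smooth integrand. Differentiation and integration by parts give
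\[
\frac{d\bar q}{d\beta}=\int\phi\,(\partial_\beta q\,\partial_\tau t-\partial_\tau q\,\partial_\beta t)\,d\tau=\int\phi\,Q\,dt ,
\]
where $Q$ belongs to the variation with initial value $\tilde z-z$. By (\ref{Qbound}) and Lemmas \ref{apriori} and \ref{central}, we obtain
\[
|q(T;\tilde z)-q(T;z)|\le2\sqrt{h\Pi}+\delta\,h^{-1}\Pi\,e^{(\Lambda L+C)T}.
\]
With $h=\min\{1,\varepsilon^2/(16\Pi)\}$, the right side is at most $\varepsilon$ whenever $(\Lambda L+C)T+CL+C'\le\ln(1/\delta)$. Since $(CL+C')/(\Lambda L+C)\le C'$, this proves (\ref{lower}).
\end{proof}

\section{The least predictable motion}

Fix the index $j$ that attains the maximum in (\ref{Lambda}) and drop it from the notation. Put $v_0=\sqrt{2\mu}$ and $\omega=\nu v_0$. Let $e_0,e_1$ be an orthonormal basis of the configurations on the real line, with $e_0$ Euler's configuration, and identify the plane with $\mathbb C$. Euler's solution is $q=re^{i\theta}e_0$, where $re^{i\theta}$ moves on a Kepler ellipse with parameter $\mu$, energy $-1/2$ and small angular momentum $J$. Its period is $P$, and the extreme values $r_p<r_a$ of $r$ are the roots of $r^2-2\mu r+J^2$. We start it at the apocentre, which lies in a fixed $K_{b_0}$.

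Write a planar perturbation as
\[
Q=r^{3/4}e^{i\theta}(X_0e_0+Xe_1),\qquad \dot Q=r^{-3/4}e^{i\theta}(Y_0e_0+Ye_1).
\]
With $\kappa=J/\sqrt r$, the equations in the time $\sigma$ are
\begin{equation}
\begin{aligned}
X'&=Y-(\tfrac34v+i\kappa)X, & v'&=\tfrac12v^2+\kappa^2-\mu,\\
Y'&=\gamma\mu\,(2\operatorname{Re}X-i\operatorname{Im}X)+(\tfrac34v-i\kappa)Y,\qquad & \kappa'&=-\tfrac12v\kappa .
\end{aligned}\label{euler}
\end{equation}
The pair $(X_0,Y_0)$ obeys the same equations with $\gamma$ replaced by $1$. We use the real coordinates $(X_1,X_2,Y_1,Y_2)$, where $X=X_1+iX_2$ and $Y=Y_1+iY_2$.

As $J\to0$, the motion tends near the apocentre to a homothetic fall, and near the pericentre, after scaling, to a parabola. This limit is the one used in \cite{MSS,HO}. The difficulty is to exclude that the parabola turns the fastest growing perturbation into a slower one. The following lemma does so. Its reduction to a second-order equation was suggested by Tschauner's splitting \cite{Tschauner} and Tsygvintsev's study of the monodromy \cite{Tsy}, both for Lagrange's configuration.

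\begin{lemma}\label{parabola}
Let $\gamma>1$. Along the parabola, with its pericentre at $\sigma=0$, system (\ref{euler}) has a solution $(X,Y)$ that is $O(e^{\omega\sigma})$ as $\sigma\to-\infty$ and satisfies $X_1Y_1-X_2Y_2>0$ at $\sigma=0$.
\end{lemma}

\begin{proof}
In this proof a prime denotes $d/d\theta$, where $\theta\in(-\pi,\pi)$ is the true anomaly. Put $\rho=1+\cos\theta$ and $\chi=\tan(\theta/2)$. Then $r$ is proportional to $1/\rho$, and
\[
\kappa^2=\mu\rho,\qquad \rho'=-\chi\rho,\qquad \chi'=1/\rho,\qquad \chi^2=2/\rho-1 .
\]
If $X=r^{1/4}(f+ig)$, then $Y=r^{1/4}[(v+i\kappa)(f+ig)+\kappa(f'+ig')]$, and (\ref{euler}) becomes
\begin{equation}
f''-2g'=(1+2\gamma)f/\rho,\qquad g''+2f'=(1-\gamma)g/\rho . \label{fg}
\end{equation}
Let $h$ be a solution of
\begin{equation}
(\rho^3h')'=2(\gamma-1)\rho^2h , \label{h}
\end{equation}
and define
\[
g=\rho^2h,\qquad (4\gamma+2)f=-(3\gamma+\rho)g'-\chi(\gamma-1+2\rho)g .
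\]
Equation (\ref{h}) is equivalent to $g''=-\chi g'+2(\gamma/\rho-1)g$. Using this to differentiate $f$ twice, we find
\[
2f'=\chi g'+\Big(2-\frac{3\gamma-1}{\rho}\Big)g,\qquad
2f''=3\Big(1-\frac\gamma\rho\Big)g'-\chi\Big(2+\frac{\gamma-1}{\rho}\Big)g .
\]
Both equations (\ref{fg}) follow by substitution.

The point $\varphi=\theta+\pi=0$ is a regular singular point of (\ref{h}). The indicial equation is $n(n+5)=4(\gamma-1)$, and its larger root is $n=2\nu-5/2>0$. Take the solution $h=\varphi^n(1+O(\varphi))$. It is positive and increasing near $\varphi=0$, and by (\ref{h}) it remains so. Hence $g>0$ and $g'>0$ at $\theta=0$.

As $\varphi\to0$, the functions $f,g,\kappa f',\kappa g'$ are $O(\varphi^{n+3})$, and $r$ is of order $\varphi^{-2}$. So $(X,Y)=O(r^{-\nu})=O(e^{\omega\sigma})$. At $\theta=0$ we have $v=0$, $f=-(3\gamma+2)g'/(4\gamma+2)$ and $f'=(5-3\gamma)g/4$. Therefore
\[
\frac{X_1Y_1-X_2Y_2}{\kappa\sqrt r}=ff'-gg'-2fg=\frac{9\gamma^2-\gamma-2}{16\gamma+8}\,gg'>0 . \qedhere
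\]
\end{proof}

\begin{lemma}\label{floquet}
For small $J$, the monodromy matrix $M$ of the $(X,Y)$ system has a positive eigenvalue $A_J\asymp J^{-4\nu}=e^{\Lambda LP}$. For $\mathbf e=(1,0,0,0)^T$, both the length and the first component of $M^n\mathbf e$ are $\asymp A_J^n$, uniformly in $n\ge0$.
\end{lemma}

\begin{proof}
Let the pericentre be reached at $\sigma=\Theta$. From $v^2=2\mu-r-J^2/r$ and $d\sigma=dr/(rv)$ we get $v_0\sigma=\ln(r_a/r)+O(1)$ on $[0,\Theta]$. Hence
\[
v_0\Theta=2L+O(1),\qquad |v+v_0|+\kappa\le C\big(e^{-c\sigma}+e^{-c(\Theta-\sigma)}\big).
\]
At $(v,\kappa)=(-v_0,0)$, the matrix of the linear system has the simple eigenvalue $\omega$, and the others have smaller real parts. Let $\mathsf P$ be the corresponding projector. It acts only on $(X_1,Y_1)$, where its entries are positive.

Let $\Psi(\sigma_2,\sigma_1)$ be the propagator multiplied by $e^{-\omega(\sigma_2-\sigma_1)}$. By Gronwall's inequality, as in Levinson's theorem \cite{Levinson}, $\Psi$ is bounded for $0\le\sigma_1\le\sigma_2\le\Theta$, and
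\begin{equation}
\Psi(\sigma_2,\sigma_1)=\mathsf P+O\big(e^{-cK}+e^{-c(\sigma_2-\sigma_1)}\big)\qquad(K\le\sigma_1\le\sigma_2\le\Theta-K). \label{levinson}
\end{equation}
For fixed $K$ and $J\to0$, the matrices $\Psi(K,0)$ and $\Psi(\Theta,\Theta-K)$ tend to their analogues $\Psi_a(K,0)$ on the homothetic fall and $\Psi_p(0,-K)$ on the parabola. By (\ref{levinson}), the latter converge as $K\to\infty$, and their limits equal
\[
\big(\mathsf P+O(e^{-cK})\big)\Psi_a(K,0)\quad\text{and}\quad\Psi_p(0,-K)\big(\mathsf P+O(e^{-cK})\big)
\]
for every $K$. So the limits are nonzero, and they are unchanged when multiplied by $\mathsf P$ on the left and on the right, respectively. Letting first $J\to0$ and then $K\to\infty$, we obtain
\[
\Psi(\Theta,0)\to\Psi_p(0,-\infty)\,\mathsf P\,\Psi_a(\infty,0)=\bw_p\bw_a^T\ne0 .
\]
Here $\bw_p$ spans the range of $\Psi_p(0,-\infty)$, and $\bw_a^T$ spans the rows of $\Psi_a(\infty,0)$.

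The linear system is Hamiltonian, and it is reversible about the pericentre under $(X,Y)\mapsto(\bar X,-\bar Y)$. These two facts give $M=H\Phi^TH\Phi$, where $\Phi=e^{\omega\Theta}\Psi(\Theta,0)$ and $H(X_1,X_2,Y_1,Y_2)=(Y_1,-Y_2,X_1,-X_2)$. Thus
\[
e^{-2\omega\Theta}M\to(\bw_p^TH\bw_p)\,H\bw_a\bw_a^T .
\]

The solution of Lemma \ref{parabola} is $O(e^{\omega\sigma})$, so its value at $\sigma=0$ lies in the range of $\Psi_p(0,-\infty)$. Hence $\bw_p^TH\bw_p>0$. On the homothetic fall $\kappa=0$, so $(X_1,Y_1)$ obeys a closed system with positive off-diagonal coefficients. Its propagator has positive entries. Since $\Psi_a(\infty,0)=\Psi_a(\infty,1)\Psi_a(1,0)$, we may take $\bw_a=(w_1,0,w_3,0)^T$ with $w_1,w_3>0$. Then $\bw_a^TH\bw_a=2w_1w_3>0$.

The limit matrix therefore has one positive eigenvalue and three zero eigenvalues. So $M$ has an eigenvalue $A_J\asymp e^{2\omega\Theta}\asymp J^{-4\nu}$, and
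\[
(M/A_J)^n\to\frac{H\bw_a\bw_a^T}{2w_1w_3}\qquad(J\to0)
\]
uniformly in $n\ge1$. This projector maps $\mathbf e$ to a vector with first component $1/2$.
\end{proof}

The Lyapunov exponent of Euler's solution is thus at least $P^{-1}\ln A_J\ge\Lambda L-C$. This completes the proof of Theorem \ref{lyap}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $V(\sigma)=(X_0,X,Y_0,Y)$ solve the linear equations, with only $X_1$ nonzero initially. Within one period, the propagator of $V$ from $\sigma_1$ to $\sigma\ge\sigma_1$ has norm at most $Ce^{\omega(\sigma-\sigma_1)}$. This includes $(X_0,Y_0)$, whose leading rate is $5v_0/4<\omega$. By Lemma \ref{floquet}, $|V|$ grows by a factor $\asymp e^{2\omega\Theta}$ over each period. Comparison with both ends of the period then shows that $|V(\sigma)|\asymp e^{\omega(\sigma-\sigma_1)}|V(\sigma_1)|$ within it.

A bounded factor per period changes the rate by at most $\epsilon_J=C/\Theta$. So for all $0\le\sigma_1\le\sigma$, with $u=\sigma-\sigma_1$, the propagator has norm at most $Ce^{(\omega+\epsilon_J)u}$, and
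\begin{equation}
|V(\sigma_1)|\le Ce^{-(\omega-\epsilon_J)u}|V(\sigma)|,\qquad r(\sigma_1)^{-1/4}\le e^{v_0u/4}\,r(\sigma)^{-1/4}. \label{back}
\end{equation}
The last inequality uses $|v|\le v_0$. Take $J_0$ so small that $3\epsilon_J<v_0/2$, and recall that $\omega>5v_0/4$.

Given $n\ge1$, choose the amplitude so that $|V(2n\Theta)|=\varepsilon_1$, a small constant. By (\ref{back}), $r^{-1/4}|V|\le C\varepsilon_1$ on $[0,2n\Theta]$. Let $\tilde V$ be the exact difference between the perturbed and the unperturbed solution at equal times, in the same variables, with $\tilde V(0)=V(0)$. By the homogeneity of $U$, it satisfies the linear equations with an error $O(r^{-1/4}|\tilde V|^2)$, provided that $r^{-1/4}|\tilde V|$ is small. As long as $|\tilde V|\le2|V|$, variation of constants and (\ref{back}) give
\[
|\tilde V-V|\le Cr^{-1/4}|V|^2\int_0^\infty e^{(-\omega+3\epsilon_J+v_0/4)u}\,du\le C\varepsilon_1|V| .
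\]
For small $\varepsilon_1$, continuity extends this to all of $[0,2n\Theta]$.

By Lemma \ref{floquet}, the positions at time $t=nP$ then differ by at least $c\varepsilon_1-C\varepsilon_1^2$. Initially the velocities agree, and the positions differ by at most $C\varepsilon_1A_J^{-n}$. Fix $\varepsilon_1$ so that the first quantity is a positive number $2\varepsilon_0$ and the second is at most $A_J^{-n}$. The choice $n=\lceil\ln(1/\delta)/\ln A_J\rceil$ proves (\ref{upper}).
\end{proof}

\section{Concluding remarks and discussions}

For how long is every motion of three bodies predictable? At energy $-1/2$, for small angular momentum $J$, small $\varepsilon$ and $b\ge b_0$, Theorem \ref{main} gives
\[
\inf_z T_p^{max}=\frac{\ln(1/\delta)}{\Lambda\ln(1/J)+O(1)}+O(1),
\]
where $z$ ranges over the states of $K_b$ with that angular momentum. Both error terms are bounded uniformly in $\delta$ and $J$. By Theorem \ref{lyap}, the denominator is the largest Lyapunov exponent up to a bounded term. For the worst case, this answers the question raised in \cite{Liao}.

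The formula joins two regimes. At any fixed $J>0$, the guaranteed prediction time grows in proportion to the number of known digits of the initial state. If instead $J=\delta^{\,p}$ with fixed $p>0$, the worst-case time stays bounded as $\delta\to0$. Thus it is the angular momentum that protects predictability. The proof also shows where the information is lost. Binary collisions, tight binaries and long excursions contribute only a bounded long-term rate, and the unbounded part comes entirely from close triple encounters.

The maximum rate of divergence suggested by the simulations of \cite{BP} therefore exists for every $J>0$. In those simulations, long-lived triples of larger angular momentum reached larger magnifications, whereas $\lambda_{max}(J)$ diverges as $J\to0$. There is no conflict, since a random sample is unlikely to follow Euler's motion for many periods.

Finally, two limitations should be stated. Only $\Lambda$ and $P$ are explicit. The constants $C$ and $C'$ come from compactness and have not been evaluated, so the theorems do not certify the value $810$ for the particular orbit of \cite{Liao}. Besides, sharpness is proved for the worst case at small $J$. The distribution of $T_p^{max}$ over typical initial states remains open.

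\end{document}
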